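\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16cm,textheight=22cm,hmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Tube}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Moser's lattice point problem without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every irrational lattice in dimension $d\ge5$, the variance of
the number of lattice points in a randomly rotated and translated measurable set
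tends to infinity with the volume of the set, uniformly in its shape. For these
lattices, this settles the two-sided form of Moser's problem with no convexity,
regularity or boundedness assumption. For almost every lattice in dimension
$d\ge4$, the least possible growth exponent of the variance is $1-1/d-\theta$,
where $\theta$ is positive and comparable to $d^{-2}$. For $\Z^d$ our results are
partial, and the planar problem is left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
Throughout, $d\ge2$. The volume of a measurable set $S\subset\R^d$ is $|S|$, the
volume of the unit ball is $v_d$, and $\sigma$ is the invariant probability
measure on the unit sphere. We put $\ee(t):=\e^{2\pi\imag t}$ and
\[
\hat f(\xi):=\int_{\R^d}f(x)\,\ee(-x\cdot\xi)\diff x,\qquad
\tilde f(x):=f(-x).
\]
For a fixed Schwartz function $\psi$ and a scale $\kappa>0$, we let
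$\psi_\kappa(x):=\kappa^d\psi(\kappa x)$.

All lattices have covolume $1$, and $\Lambda^*$ is the dual of $\Lambda$. A
lattice is \emph{rational} if some nonzero multiple of its Gram matrix has integer
entries, and \emph{irrational} otherwise. Duality preserves this distinction, and
up to isometry there are only countably many rational lattices. The phrase
``almost every lattice'' refers to the Lebesgue measure class on Gram matrices of
determinant $1$. Constants, including those implied by $\lesssim$ and $\asymp$,
may depend on the lattice and on fixed auxiliary functions and exponents. They
never depend on the set $S$ or on a scale parameter.

\subsection{The variance of the number of lattice points}
Given a lattice $\Lambda$ and a real function $f\in L^1(\R^d)$, let
\[
D_f(\rho,x):=\sum_{n\in\Lambda}f(\rho(x+n))-\int_{\R^d}f,\qquad
V(f):=\int_{\mathrm{SO}(d)}\int_{\R^d/\Lambda}D_f(\rho,x)^2\diff x\diff\rho,
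\]
where $\mathrm{d}\rho$ is Haar probability measure. If $f=1_S$, then $D_f$ is the
number of lattice points in a congruent copy of $S$ minus its mean value $|S|$.
In this case we write $V(S)$ for the variance $V(f)$. The nonconstant Fourier
coefficients of $D_f(\rho,\cdot)$ are the numbers $\hat f(\rho k)$, and so we have
Kendall's formula \cite{Ken}
\begin{equation}
V(f)=\sum_{k\in\Lambda^*\setminus\{0\}}\int|\hat f(|k|\omega)|^2\diff\sigma(\omega)
\in[0,\infty].
\label{eq:Kendall}
\end{equation}
Note that $V^{1/2}$ satisfies the triangle inequality, and that $V(f)=0$ when
$\hat f$ is supported close enough to the origin.

A ball of volume $A$ has variance $A^{1-1/d+o(1)}$, see \cite{Ken}, \cite{PS}. The
survey \cite{Sch} describes what is known for other convex bodies. We ask how
small $V(S)$ can be when \emph{nothing is assumed about $S$ except its volume}. The
difficulty is that \eqref{eq:Kendall} sees $\hat 1_S$ only on a discrete family of
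spheres, and a scattered set might have its spectrum in the gaps between them.

\subsection{The high frequencies of an indicator function}
Let $f=1_S$ and $A:=|S|<\infty$. With $\phi(x):=\e^{-\pi|x|^2}$, we define
\begin{equation}
b(\lambda):=\int_{\R^d}f\,(1-f*\phi_\lambda)
=\int_{\R^d}|\hat f(\xi)|^2\big(1-\e^{-\pi|\xi|^2/\lambda^2}\big)\diff\xi,
\qquad\lambda>0.
\label{eq:b}
\end{equation}
This measures the boundary layer of $S$ of thickness $1/\lambda$. The function $b$
is continuous and decreases to $0$. Estimates like the following go back to
Kolountzakis and Wolff \cite{KW}.

\begin{lem}
Let $g:=f-f*\phi_\lambda$. Then $|\hat g|\le|\hat f|$, $|g|\le1$,
$\|g\|_1=2b(\lambda)$, and
\begin{equation}
\int_{|\xi|>\lambda/8}|\hat g|^2\ge\frac{b(\lambda)}{50}.
\label{eq:high}
\end{equation}
Moreover,
\begin{equation}
b(\lambda)\ge\frac{A^{1-1/d}}{8\lambda},\qquad A,\lambda\ge1.
\label{eq:iso}
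\end{equation}
\end{lem}

\begin{proof}
The function $g$ has integral zero and positive part $f(1-f*\phi_\lambda)$, so
$\|g\|_1=2b(\lambda)$. The two pointwise bounds are clear. Since
\[
b(\lambda)=\frac12\int\|f-f(\cdot-h/\lambda)\|_1\,\phi(h)\diff h,
\]
the triangle inequality gives $b(\lambda/N)\le Nb(\lambda)$ for positive integers
$N$. Now $u\le4(1-\e^{-u})$ for $0\le u\le\pi$. Hence the frequencies
$|\xi|\le\lambda/8$ contribute at most $b(\lambda/8)/16\le b(\lambda)/2$ to
\eqref{eq:b}. The left side of \eqref{eq:high} is therefore at least
$\frac12(1-\e^{-\pi/64})b(\lambda)\ge b(\lambda)/50$.

Next, put $\lambda_1:=(2A)^{-1/d}$. As $\phi_{\lambda_1}\le1/(2A)$, we have
$b(\lambda_1)\ge A/2$. With $N:=\lceil\lambda/\lambda_1\rceil\le2\lambda/\lambda_1$
we get $b(\lambda)\ge b(N\lambda_1)\ge A/(2N)$, which implies \eqref{eq:iso}.
\end{proof}

\section{Main results}

\subsection{The setup}
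For a lattice $\Gamma$, let $\nu_\Gamma$ be the average over all rotations of the
measure $\sum_{n\in\Gamma}\delta_n$. Let $\Rem_\Gamma$ be $\nu_\Gamma$ minus
Lebesgue measure. Poisson summation says that $\hat\nu_\Lambda=\nu_{\Lambda^*}$.

Fix a smooth $w\ge0$ with compact support in $(\frac12,2)$ such that
$\sum_{j\in\Z}w(2^{-j}r)=1$ for $r>0$, and write $w^\mu(\xi):=w(|\xi|/\mu)$. The
letter $\mu$ always runs through a sequence $\{2^j\mu_0\}_{j\in\Z}$, where
$\mu_0>0$ is at our disposal. For given $S$ and $\lambda$, with $g$ as above and
$b=b(\lambda)$, we consider the error terms
\[
E_\mu:=\int_{\R^d}|\hat g|^2\,w^\mu\diff\Rem_{\Lambda^*}.
\]
The sum of the $w^\mu$ over $\mu>\lambda/16$ lies between $0$ and $1$, vanishes at
the origin, and equals $1$ for $|\xi|>\lambda/8$. By \eqref{eq:Kendall} and
\eqref{eq:high}, then,
\begin{equation}
V(S)\ge\frac{b}{50}-\sum_{\mu>\lambda/16}|E_\mu|.
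\label{eq:basic}
\end{equation}
The plan is to find a scale $\lambda$ at which $b$ is still large, while the errors
are small compared with $b$. We shall estimate them by $\|g\|_p$ for $1\le p\le2$,
so that the location of the parts of $S$ plays no role.

The next lemma relates $\Rem_\Gamma$ to the counting of lattice points in balls.

\begin{lem}
Suppose that $\varepsilon$ is a positive nonincreasing function with
\begin{equation}
\big|\#\{n\in\Gamma:|n|\le r\}-v_dr^d\big|\le\varepsilon(r)\,r^{d-2},\qquad r\ge1.
\label{eq:count}
\end{equation}
Let $\psi$ be a fixed Schwartz function, and let $\chi$ be smooth, supported in
$\{|z|\ge R\}$, with $|\chi|+|\nabla\chi|\lesssim1$. Then for $\kappa,R\ge1$,
\[
|\psi_\kappa*(\chi\Rem_\Gamma)(x)|\lesssim\varepsilon(R)\,\kappa
\bigg(\frac{1_{|x|\ge R/2}}{|x|}+\frac1{R^2}\bigg),\qquad x\in\R^d.
\]
\label{lem:shell}
\end{lem}

\begin{proof}
Put $F(z):=\psi_\kappa(x-z)\chi(z)$. We pass to spherical means, integrate by parts
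in the radius, and use \eqref{eq:count}. This gives
\[
\bigg|\int F\diff\Rem_\Gamma\bigg|\lesssim
\varepsilon(R)\int\frac{|\nabla F(z)|}{|z|}\diff z\lesssim
\varepsilon(R)\,\kappa\int_{|z|\ge R}
\frac{\kappa^d}{(1+\kappa|x-z|)^{d+2}}\frac{\mathrm{d}z}{|z|}.
\]
Where $|x-z|\le|z|/2$, we have $|x|\ge R/2$ and $|z|\asymp|x|$, which accounts for
the first term. Elsewhere $|x-z|>R/2$, which accounts for the second.
\end{proof}

\subsection{Moser's problem and irrational quadratic forms}
In 1959, L.~Moser \cite{Mos} asked whether a planar region of area $A$ can always
be placed so as to cover at least $A+F(A)$ points of $\Z^2$, where
$F(A)\to\infty$. Beck \cite{Beck} proved this for convex regions. By the
\emph{two-sided form} of the problem we mean the question whether some placement
gives a count which differs from $A$ by at least $F(A)$.

Without convexity, it is already hard to show that the count is nonconstant. For
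$A=1$, that is the measurable Steinhaus problem. Kolountzakis and Wolff \cite{KW}
solved it for $\Z^d$ with $d\ge3$, and some other rational lattices are treated in
\cite{KP}, \cite{MY}, \cite{CM}. For $\Z^2$ it is recorded as open in \cite{KPf}.
Kovrizhkin \cite{Kov} has norm inequalities for the periodizations over rotated
copies of $\Z^d$. To our knowledge, no lower bound that tends to infinity and holds
for all measurable sets was known for any lattice in dimension $d\ge2$.

Like the planar part of \cite{KW}, our first proof brings in the lattice point
remainder for balls. We need it for both $\Lambda$ and $\Lambda^*$, and rely on the
following theorem of G\"otze \cite{Got}, see also \cite{BGHM}.
\emph{If $d\ge5$, every lattice $\Gamma$ satisfies \eqref{eq:count} with a constant
function $\varepsilon$. If $\Gamma$ is irrational, one may take
$\varepsilon(r)\to0$ as $r\to\infty$.}

\begin{thm}
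Let $d\ge5$, and let $S$ range over the measurable subsets of $\R^d$ with
$1\le|S|<\infty$.

\noindent{\rm(a)} If $\Lambda$ is irrational, then $V(S)\to\infty$ as
$|S|\to\infty$, uniformly in $S$.

\noindent{\rm(b)} For every $\Lambda$, we have
$V(S)\gtrsim\max\{1,\,|S|^{1-1/d}/\diam S\}$.
\label{thm:irr}
\end{thm}

\begin{proof}
Choose $\varepsilon(\cdot)$ by G\"otze's theorem so that it serves both $\Lambda$
and $\Lambda^*$. Put $\epsilon:=\varepsilon(\sqrt\lambda)$ and
$T:=\delta/\epsilon$, where the constant $\delta>0$ is fixed below. As
$T\ge\delta/\varepsilon(1)$, there is $\lambda_0=\lambda_0(\delta)\ge1$ such that
$\mu/2\ge\sqrt\lambda$ and $T\mu/4\ge\sqrt\lambda$ whenever $\lambda\ge\lambda_0$
and $\mu>\lambda/16$. We consider only such $\lambda$ and $\mu$.

Define $\psi$ by $\hat\psi(\xi)=w(|\xi|)$, so that $\int\psi=0$. By Poisson
summation, the inverse Fourier transform of $w^\mu\Rem_{\Lambda^*}$ is
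\[
K_\mu=\psi_\mu*(\nu_\Lambda-\delta_0)=\psi_\mu*(\Rem_\Lambda-\delta_0),
\]
and $E_\mu=\int(g*\tilde g)K_\mu$. Take a smooth radial $\eta$ with $0\le\eta\le1$
which equals $1$ on $\{|y|\le1\}$ and vanishes for $|y|\ge2$. We split $K_\mu$ into
the near part $\eta(y/(T\mu))K_\mu(y)$ and the remaining far part.

The near part has the Fourier transform $(\hat\eta)_{T\mu}*(w^\mu\Rem_{\Lambda^*})$.
By Lemma \ref{lem:shell} with $R=\mu/2$, this is
\[
\lesssim\epsilon T\bigg(\frac{\mu}{|\xi|}1_{|\xi|\ge\mu/4}+\frac1\mu\bigg),
\]
and the sum over $\mu$ is $\lesssim\epsilon T=\delta$. By Parseval's formula, the
near parts contribute $\lesssim\delta\|g\|_2^2\le2\delta b$ to $\sum|E_\mu|$. We fix
$\delta$ so that this contribution is at most $b/100$.

The far part is supported where $|y|\ge T\mu$. Let $\chi(z):=1-\eta(4z/(T\mu))$. The
measure $(1-\chi)\Rem_\Lambda-\delta_0$ lives in $\{|z|\le T\mu/2\}$ and has total
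variation $\lesssim(T\mu)^d$. For $|y|\ge T\mu$, its convolution with $\psi_\mu$ is
therefore $\lesssim(T\mu^2)^{-2}$. To $\chi\Rem_\Lambda$ we apply Lemma
\ref{lem:shell} with $R=T\mu/4$. Together,
\[
|K_\mu(y)|\lesssim\frac{\epsilon\mu}{|y|}+\frac{\epsilon}{T^2\mu}
+\frac1{T^2\mu^4},\qquad|y|\ge T\mu.
\]
The sum over $\lambda/16<\mu\le|y|/T$ is $\lesssim\epsilon/T+T^{-2}\lesssim
\epsilon^2$, since $T\mu\ge1$ and $\delta$ is now fixed. Thus \eqref{eq:basic}
yields
\begin{equation}
V(S)\ge\frac{b}{100}-C\epsilon^2\int_{|y|\ge T\lambda/16}|g*\tilde g|(y)\diff y,
\qquad\lambda\ge\lambda_0.
\label{eq:key}
\end{equation}
The integral is at most $\|g\|_1^2=4b^2$. With $c_0:=1/(800C)$, we conclude that
\begin{equation}
\lambda\ge\lambda_0\ \text{ and }\ b(\lambda)\le
c_0\,\varepsilon(\sqrt\lambda)^{-2}\quad\Longrightarrow\quad
V(S)\ge b(\lambda)/200.
\label{eq:impl}
\end{equation}

To prove (a), let $M$ be given, and choose $\lambda_M\ge\lambda_0$ with
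$c_0\,\varepsilon(\sqrt{\lambda_M})^{-2}\ge M$. If $|S|^{1-1/d}\ge8M\lambda_M$, then
$b(\lambda_M)\ge M$ by \eqref{eq:iso}. Hence $b(\lambda)=M$ for some
$\lambda\ge\lambda_M$, and \eqref{eq:impl} gives $V(S)\ge M/200$.

For (b), take the least $\lambda\ge\lambda_0$ with
$b(\lambda)\le c_0\,\varepsilon(1)^{-2}$. Either equality holds, or
$\lambda=\lambda_0$ and $b(\lambda)\ge1/(8\lambda_0)$. In both cases
\eqref{eq:impl} gives $V(S)\gtrsim1$. Suppose finally that $R:=\diam S$ is finite.
Then $1\le|S|\le R^d$, and we may assume that $S\subset\{|x|\le R\}$. Take
$\lambda=C_1R$, with the constant $C_1\ge\lambda_0$ so large that
$T\lambda/16\ge4R$. The integral in \eqref{eq:key} is at most
\[
2\|g\|_1\int_{|x|\ge2R}|g|\le4b\,|S|\int_{|x|\ge R}\phi_\lambda
\lesssim b\,\lambda^{-d}.
\]
For large $C_1$ we get $V(S)\ge b(C_1R)/200$, and \eqref{eq:iso} completes the proof.
\end{proof}

As $|D_f|\ge V(f)^{1/2}$ on a set of placements of positive measure, we obtain the
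two-sided form of Moser's property.

\begin{cor}
For each irrational lattice $\Lambda$ in dimension $d\ge5$, there is a function
$F(A)\to\infty$ with the following property. Every measurable set of finite volume
$A\ge1$ has a congruent copy $S'$ with $|\#(S'\cap\Lambda)-A|\ge F(A)$.
\end{cor}

\subsection{Superpositions of Gaussians and almost every lattice}
For a typical lattice, the variance of any set is nearly as large as that of a ball.
To see this, we write a radial function as a superposition of the Gaussians
$\ee(t|\xi|^2)$, $t\in\R$, whose Fourier transforms have constant modulus
$|2t|^{-d/2}$. Expansions in these functions are used for the integer lattice in
\cite{KW}, and for Fourier uniqueness in \cite{BHMRV}. Here they turn $E_\mu$ into
an integral of a theta sum. We then average over the quadratic form, a device which
goes back to Jarn\'\i k \cite{Jar}. We also need the Stein--Tomas theorem \cite{St},
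which after scaling reads
\begin{equation}
\int|\hat g(r\omega)|^2\diff\sigma(\omega)\lesssim
r^{-\frac{d(d-1)}{d+1}}\|g\|_p^2,\qquad p=\frac{2(d+1)}{d+3},\quad r>0.
\label{eq:ST}
\end{equation}
Our theta sum is
\[
\Theta_\mu(t):=\int_{\R^d}w^\mu(\xi)\,\ee(t|\xi|^2)\diff\Rem_{\Lambda^*}(\xi).
\]

\begin{lem}
For almost every $\Lambda$, we can choose $\mu_0$ so that for every $\epsilon>0$,
\begin{equation}
\int_{-T}^T|\Theta_\mu(t)|^2\diff t\lesssim(\mu T)^\epsilon\mu^dT,
\qquad\mu,T\ge1.
\label{eq:ms}
\end{equation}
\label{lem:ms}
\end{lem}

\begin{proof}
For a positive definite form $Q$ of any determinant, let $\Theta_{\mu,Q}(t)$ be the
sum of $w(Q(k)^{1/2}/\mu)\,\ee(tQ(k))$ over $k\in\Z^d$, minus the corresponding
integral over $k\in\R^d$. If $Q$ is a Gram form of $\Lambda^*$, this is
$\Theta_\mu(t)$. Let $\chi\ge0$ be smooth with compact support in the cone of
positive definite forms. We claim that
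\begin{equation}
\int|\Theta_{\mu,Q}(t)|^2\chi(Q)\diff Q\lesssim\mu^d,\qquad t\in\R,\quad\mu\ge1.
\label{eq:meanQ}
\end{equation}

Suppose first that $|t|\le c/\mu$, with $c$ small. Poisson summation expresses
$\Theta_{\mu,Q}(t)$ as a sum over $n\in\Z^d\setminus\{0\}$ of integrals with the
phases $tQ(k)-n\cdot k$. Their gradients are at least $|n|/2$ on the support.
Integration by parts bounds the $n$th integral by $O(\mu^d(\mu|n|)^{-d-1})$, so
$\Theta_{\mu,Q}(t)=O(1)$.

If $|t|>c/\mu$, the integral over $k\in\R^d$ is
$O(\mu^d(|t|\mu^2)^{-d})=O(1)$, because $w$ vanishes near $0$. We expand the square
of the sum and integrate by parts in $Q$. The amplitudes have bounded derivatives
in $Q$, and vanish unless $|k|\asymp|k'|\asymp\mu$. The phase $t(Q(k)-Q(k'))$ is
linear in $Q$, with gradient of size
\[
\asymp|t|\,\|kk^{\mathsf T}-k'k'^{\mathsf T}\|\asymp|t|\,|k-k'|\,|k+k'|
\gtrsim\min_\pm|k\pm k'|.
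\]
Hence the mean square of the sum is
$\lesssim\sum_{k,k'}(1+\min_\pm|k\pm k'|)^{-d-1}\lesssim\mu^d$. This proves
\eqref{eq:meanQ}.

By \eqref{eq:meanQ}, the series
$\sum(\mu T)^{-\epsilon}\mu^{-d}T^{-1}\int_{-T}^T|\Theta_{\mu,Q}|^2$, taken over
$\mu,T\in\{1,2,4,\dots\}$, converges for almost every $Q$. Finally,
$\Theta_{\mu,aQ}(t)=\Theta_{\mu/\sqrt a,Q}(at)$ for $a>0$. By Fubini's theorem,
almost every form of determinant $1$ has a multiple $aQ$ for which the series
converges for all $\epsilon>0$. We take $\mu_0=a^{-1/2}$.
\end{proof}

\begin{thm}
Let $d\ge4$ and
\[
\alpha_d:=1-\frac1d-\frac{4d-2}{d(d-1)(d-2)}.
\]
For almost every lattice and every $\alpha<\alpha_d$, we have $V(S)\ge|S|^\alpha$
for all measurable $S\subset\R^d$ of sufficiently large finite volume.
\label{thm:ae}
\end{thm}

\begin{proof}
Assume \eqref{eq:ms}. Fix a smooth $w_1$, compactly supported in $(0,\infty)$, with
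$0\le w_1\le1$ and $w_1=1$ on $[\frac12,2]$. Put
\[
H(s):=w_1(\sqrt s/\mu)\int|\hat g(\sqrt s\,\omega)|^2\diff\sigma(\omega),
\qquad s>0,
\]
and $H(s):=0$ for $s\le0$. In polar coordinates, the Fourier transform of $H$ on the
line becomes
\[
\hat H(t)=\mu^{2-d}\int_{\R^d}\hat F(\xi)\,\ee(-t|\xi|^2)\diff\xi,\qquad
F:=g*\tilde g*\psi_\mu,
\]
where now $\hat\psi(\xi)$ is a constant multiple of $|\xi|^{2-d}w_1(|\xi|)$. Since
$\|F\|_1\lesssim b^2$, the transformation law for Gaussians gives
\begin{equation}
|\hat H(t)|\lesssim\mu^{2-d}b^2|t|^{-d/2}.
\label{eq:disp}
\end{equation}
Moreover, $\int H\lesssim\mu^{2-d}b$. From \eqref{eq:ST} and $\|g\|_p^p\le2b$ we get
$\sup H\lesssim\mu^{2-d}b\,(b/\mu)^{2/(d+1)}$. Consequently,
\begin{equation}
\|\hat H\|_2=\|H\|_2\lesssim\mu^{2-d}b\,(b/\mu)^{1/(d+1)}.
\label{eq:L2}
\end{equation}

As $H$ is continuous and $\hat H$ is integrable, we have
$H(|\xi|^2)=\int\hat H(t)\,\ee(t|\xi|^2)\diff t$. The measure
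$w^\mu\Rem_{\Lambda^*}$ is radial, and so
\[
E_\mu=\int_\R\hat H(t)\,\Theta_\mu(t)\diff t.
\]
We apply the Cauchy--Schwarz inequality and \eqref{eq:ms}, together with
\eqref{eq:L2} on $\{|t|\le T\}$ and with \eqref{eq:disp} on the dyadic intervals
beyond. For $\mu,T\ge1$ and small $\epsilon>0$, the result is
\begin{equation}
|E_\mu|\lesssim b\,(\mu T)^\epsilon\mu^{2-d/2}
\Big(T^{1/2}(b/\mu)^{1/(d+1)}+b\,T^{1-d/2}\Big).
\label{eq:Emu}
\end{equation}

Now put
\[
\gamma_d:=\frac{(d-1)^2(d-2)}{4d-2}-1,\qquad\vartheta:=\frac{d^2-4d+2}{2d-1},
\]
both of which are positive, and fix $\gamma\in(0,\gamma_d)$. If $A=|S|$ is large,
then $b(1)>1$ by \eqref{eq:iso}. So there is $\lambda>1$ with
$b(\lambda)=\lambda^\gamma$, and \eqref{eq:iso} shows that
$\lambda^{\gamma+1}\ge A^{1-1/d}/8$. For $\mu>\lambda/16$ we have
$b\lesssim\mu^\gamma$, and we take $T=\mu^\vartheta$ in \eqref{eq:Emu}. Apart from
$\epsilon$, the two resulting exponents of $\mu$ are
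\[
2-\frac d2+\frac\vartheta2+\frac{\gamma-1}{d+1},\qquad
2-\frac d2+\gamma-\frac{(d-2)\vartheta}2.
\]
Both vanish at $\gamma=\gamma_d$, so both are negative. With $\epsilon$ small
enough, we get $\sum_{\mu>\lambda/16}|E_\mu|\lesssim b\lambda^{-\delta}$ for some
$\delta>0$. For large $A$, \eqref{eq:basic} gives
\[
V(S)\ge b/100\gtrsim A^{(1-1/d)\gamma/(\gamma+1)}.
\]
The last exponent tends to $\alpha_d$ as $\gamma\to\gamma_d$.
\end{proof}

\subsection{Sets with smaller variance than balls}
The correction of order $d^{-2}$ in $\alpha_d$ cannot be removed. We say that
$\Lambda$ is \emph{separated} if, for all $\lambda\ge1$, distinct lengths
$r<r'\le\lambda$ of vectors in $\Lambda^*$ satisfy $r'-r\gtrsim\lambda^{-4d}$. Every
rational lattice is separated, and so is almost every lattice. Indeed, for integer
vectors $k\ne\pm k'$, the forms $Q$ in a fixed compact set with
$|Q(k)-Q(k')|<\lambda^{-3d}$ have measure $O(\lambda^{-3d})$. There are
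$O(\lambda^{2d})$ relevant pairs, and the Borel--Cantelli lemma applies along the
powers of $2$.

The construction starts from a cube with slightly curved faces. The low frequencies
of each face come to a focus at its center of curvature. There they can be cancelled
by a thin cloud of small mass, which occupies a tube as in Knapp's example
\cite{St}. We finish with independent random rounding, a standard tool in
discrepancy theory.

\begin{thm}
Let $d\ge2$, and let $\Lambda$ be separated. Then there are bounded measurable sets
$S$ of arbitrarily large volume with
\[
V(S)\lesssim|S|^{\beta_d},\qquad\beta_d:=1-\frac1d-\frac1{d(4d+13)}.
\]
\label{thm:upper}
\end{thm}

\begin{proof}
For large $\lambda$, put
\[
a:=\lambda^{4d},\qquad\ell:=a^2,\qquad R:=\lambda^{13}a,\qquad
L:=aR=\lambda^{13}\ell.
\]
Call a function \emph{negligible} if it is $O(\lambda^{-N}(1+|x|/L)^{-d-1})$ for
every $N$. If $F$ is negligible, then $\|F\|_1$ and $V(F)$ are $O(\lambda^{-N})$ for
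every $N$.

\smallskip\noindent\emph{Step 1: Reduction to a function.}
It is enough to find a compactly supported measurable $f$ with $0\le f\le1$ and
\begin{equation}
\int f\asymp R^d,\qquad V(f)+\int f(1-f)\lesssim R^{d-1}/\lambda.
\label{eq:goal}
\end{equation}
Indeed, partition $\R^d$ into congruent cubes $P$ whose diameter is less than the
minimal distance in $\Lambda$. Take independent variables $U_P$, uniform on $[0,1]$,
and let $S:=\bigcup_P\{x\in P:U_P<f(x)\}$. For a fixed placement of the lattice,
distinct lattice points belong to $S$ independently. Averaging over the placements,
we find that
\[
\mathbb E\Big[V(S)+\Big(|S|-\int f\Big)^2\Big]=V(f)+\int f(1-f).
\]
So some $S$ has $|S|\asymp R^d$ and $V(S)\lesssim R^{d-1}/\lambda$. Since
$R=\lambda^{4d+13}$, this is the assertion.

\smallskip\noindent\emph{Step 2: A cube with curved faces.}
Let $\iota$ run through the $2d$ signed coordinate vectors, and let $B_\iota$ be the
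ball of radius $L$ with center $y_\iota:=-(L-R)\iota$. Fix a radial Schwartz function
$\varphi\ge0$ of integral $1$, with $\hat\varphi$ supported in a small ball about
$0$. Put $q_\iota:=1_{B_\iota}*\varphi$ and $q:=\prod_\iota q_\iota$. If the small
ball is small enough, then $V(q)=0$. For every $N$,
\begin{equation}
|1_{B_\iota}-q_\iota|+|\nabla q_\iota|\lesssim(1+\dist(x,\partial B_\iota))^{-N}.
\label{eq:layer}
\end{equation}

Use polar coordinates $x=y_\iota+s\omega$, and let
$m(\omega):=\max_{\iota'\perp\iota}L\,\omega\cdot\iota'$. Choose a smooth function
$\chi_\iota$ on the unit sphere with $0\le\chi_\iota\le1$, supported where
$\omega\cdot\iota>0$ and $m\le R-R/\lambda$, and equal to $1$ where
$\omega\cdot\iota>0$ and $m\le R-2R/\lambda$. Its support lies in a cap of radius
$O(1/a)$, and we may take its derivatives of order $n$ to be $O((a\lambda)^n)$.
Choose also a smooth $\zeta(s)\in[0,1]$ with $|\zeta'|\lesssim1$, equal to $1$ for
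$|s-L|\le\lambda$ and to $0$ for $|s-L|\ge2\lambda$. Define
\[
u_\iota:=\chi_\iota(\omega)\zeta(s)(1_{B_\iota}-q_\iota)
=:\chi_\iota(\omega)\,p(s),\qquad f_0:=\prod_\iota(q_\iota+u_\iota).
\]
By \eqref{eq:layer}, the $L^1$ norm and the total variation of $p$ are $O(1)$. Each
factor of $f_0$ lies between $q_\iota$ and $1_{B_\iota}$, so $0\le f_0\le1$.

For $|x|\lesssim R$ we have $L-|x-y_{\iota'}|=R-x\cdot\iota'+O(R/a)$. Hence the
support of $u_\iota$ lies inside each of the other balls, at distance
$\gtrsim R/\lambda$ from its boundary. In particular, the $u_\iota$ have disjoint
supports, and by \eqref{eq:layer},
\begin{equation}
f_0=q+\sum_\iota u_\iota+\text{negligible}.
\label{eq:f0}
\end{equation}

The function $f_0$ is negligible outside the cube $[-R-\lambda,R+\lambda]^d$ and
close to $1$ on $[-R/2,R/2]^d$. Thus $\int f_0\asymp R^d$. With
$v_\iota:=q_\iota+u_\iota$, we have $f_0(1-f_0)\le\sum_\iota v_\iota(1-v_\iota)$.
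Inside the cube, $v_\iota(1-v_\iota)$ is negligible for $|s-L|>\lambda$. For
$|s-L|\le\lambda$ it vanishes unless $R-2R/\lambda<m(\omega)\le R+O(\lambda)$. These
directions cut out an area $O(R^{d-1}/\lambda)$ on $\partial B_\iota$, so
\eqref{eq:layer} gives
\begin{equation}
\int f_0(1-f_0)\lesssim R^{d-1}/\lambda.
\label{eq:frac}
\end{equation}

\smallskip\noindent\emph{Step 3: The spectrum of a face.}
In Steps 3--5 we fix $\iota$, drop the subscript, and move $y_\iota$ to the origin.
Let $r\gtrsim1$, and expand $\chi=\sum_lY_l$ in spherical harmonics. By
\cite[Chapter IV]{SW},
\[
\hat u(r\omega)=\sum_lP_l(r)Y_l(\omega),\qquad
P_l(r)=2\pi\imag^{-l}r^{1-d/2}\int p(s)J_{l+d/2-1}(2\pi rs)\,s^{d/2}\diff s.
\]
We use the classical bound $|J_n(y)|+|J_n'(y)|\lesssim y^{-1/2}$, which is uniform
for $n\ge0$ and $y\ge2n+2$ \cite[\S13.74]{Wat}. Bessel's equation reads
$J_n=-y(yJ_n')'/(y^2-n^2)$. An integration by parts then shows that
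$|\int_{y_1}^{y_2}J_n|\lesssim y_1^{-1/2}$ for $2n+2\le y_1\le y_2$. Since
$p(s)s^{d/2}$ has total variation $O(L^{d/2})$, it follows that
\[
|P_l(r)|\lesssim L^{(d-1)/2}r^{-(d+1)/2},\qquad l\le rL.
\]
For $l>rL$ we have the trivial bound $|P_l(r)|\lesssim L^{d-1}$. The smoothness of
$\chi$ gives $\sum_{l>rL}l^2\|Y_l\|_2^2\lesssim(\lambda/(rR))^N$ for every $N$.
Finally, $\|\chi\|_2^2+(a\lambda)^{-2}\|\nabla\chi\|_2^2\lesssim a^{1-d}$. As
$L/a=R$, we arrive at
\begin{equation}
\sum_l\Big(1+\frac{l}{a\lambda}\Big)^2|P_l(r)|^2\|Y_l\|_2^2
\lesssim R^{d-1}r^{-d-1}.
\label{eq:face}
\end{equation}

\smallskip\noindent\emph{Step 4: Cancelling the low frequencies.}
Fix a radial Schwartz function $\Phi$ such that $\hat\Phi\ge0$ is supported in the
unit ball and $\hat\Phi(0)>0$. For each distinct length $r\in(0,\lambda]$ in
$\Lambda^*$, define the real function
\[
h_r(x):=\frac{\Phi(x/\ell)}{c_r}\,I_r(x),\qquad
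I_r(x):=\int\hat u(r\omega)\,\ee(r\,x\cdot\omega)\diff\sigma(\omega)
=\int u(z)\,\hat\sigma(r(x-z))\diff z,
\]
where
\[
c_r:=\ell^d\int\hat\Phi(\ell r(\omega-\omega'))\diff\sigma(\omega')
\asymp\ell\,r^{1-d}
\]
is independent of the unit vector $\omega$. The transform $\hat h_r$ is supported
within $1/\ell=\lambda^{-8d}$ of the sphere of radius $r$. Because $\Lambda$ is
separated, it vanishes on all the other spheres in \eqref{eq:Kendall}.

On its own sphere, $\hat h_r(r\omega)$ is the average of $\hat u(r\,\cdot)$ against a
zonal probability kernel, carried by a cap of radius $O(1/\ell)$ about $\omega$. Such
averaging multiplies harmonics of degree $l$ by $1+O(l/\ell)$. This follows from the
Funk--Hecke formula and Bernstein's inequality for the normalized Gegenbauer
polynomials. Let $h:=\sum_rh_r$. From \eqref{eq:Kendall} and \eqref{eq:face} we get
\begin{equation}
V(u-h)\lesssim R^{d-1}\bigg\{\Big(\frac{a\lambda}{\ell}\Big)^2
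\sum_{0<|k|\le\lambda}|k|^{-d-1}+\sum_{|k|>\lambda}|k|^{-d-1}\bigg\}
\lesssim\frac{R^{d-1}}\lambda.
\label{eq:cancel}
\end{equation}

\smallskip\noindent\emph{Step 5: The size of $h$.}
For $|x|>\lambda\ell$, the factor $\Phi(x/\ell)$ makes $h$ negligible. So let
$|x|\le\lambda\ell$, which is much less than $L$. Recall that
$\hat\sigma(z)=\sum_\pm\ee(\pm|z|)m_\pm(|z|)$ for $|z|\ge1$, where
$|m_\pm^{(n)}(y)|\lesssim y^{-(d-1)/2-n}$. Since $\|u\|_1\lesssim R^{d-1}$ and there
are $O(\lambda^d)$ radii, we obtain
\begin{equation}
|h(x)|\lesssim\sum_r\frac{r^{d-1}}{\ell}\,R^{d-1}(rL)^{-(d-1)/2}
\lesssim\frac{\lambda^{d+7(d-1)}}{\ell}=\lambda^{-7}.
\label{eq:sup}
\end{equation}

Let $x'$ be the component of $x$ orthogonal to $\iota$, and suppose that
$|x'|>\lambda^2a$. In $I_r(x)$ we put $z=s\omega$ and integrate first in $\omega$.
The phases are $\pm r\Psi$, where $\Psi(\omega):=|x-s\omega|$. Let $\Omega$ be the
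vector field which generates the rotations in the plane of $\iota$ and $x'$. On the
support of $\chi$,
\[
|\Omega(x\cdot\omega)|=|x'|\,\omega\cdot\iota+O(\lambda\ell/a)\asymp|x'|.
\]
Hence $|\Omega\Psi|\asymp|x'|$, while $|\Omega^n\Psi|\lesssim|x|\le a|x'|$ for
$n\ge1$, and $|\Omega^n\chi|\lesssim(a\lambda)^n$. Each integration by parts along
$\Omega$ therefore gains a factor $O(a\lambda/(r|x'|))=O(1/\lambda)$. We conclude that
$h$ is negligible outside the tube
\[
\Tube:=\{x:\ |x|\le\lambda\ell,\ |x'|\le\lambda^2a\}.
\]

Put $\kappa:=2\big(\sup_\Tube|h|\big)\,1_{2\Tube}*\varphi$. Then $V(\kappa)=0$, and
$\kappa\ge|h|1_\Tube$ for large $\lambda$. By \eqref{eq:sup},
$\kappa\lesssim\lambda^{-7}$ and
\begin{equation}
\int\kappa\lesssim\lambda^{-7}\cdot\lambda\ell\,(\lambda^2a)^{d-1}
=\lambda^{10d-8}a^{d-1}\le\lambda^{13d-14}a^{d-1}=R^{d-1}/\lambda.
\label{eq:mass}
\end{equation}

\smallskip\noindent\emph{Step 6: Assembly.}
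We restore the subscripts and the original coordinates, and let
\[
f_1:=f_0+\sum_\iota(\kappa_\iota-h_\iota1_{\Tube_\iota})\ge0.
\]
For $|x|\le L/2$, the sum is negligible. For $|x|>L/2$, the function $f_0$ is
negligible and the sum is $O(\lambda^{-7})$. For $|x|>2L$, both are negligible. So
$f:=\min\{f_1,1\}\,1_{|x|\le2L}$ differs from $f_1$ by a negligible function. By
\eqref{eq:f0},
\[
f=q+\sum_\iota\kappa_\iota+\sum_\iota(u_\iota-h_\iota)+\text{negligible},
\]
and \eqref{eq:cancel} gives $V(f)\lesssim R^{d-1}/\lambda$. By \eqref{eq:mass}, we have
$\|f-f_0\|_1\lesssim R^{d-1}/\lambda$. Together with \eqref{eq:frac} and
$\int f_0\asymp R^d$, this yields \eqref{eq:goal}.
\end{proof}

Theorems \ref{thm:ae} and \ref{thm:upper} combine as follows.

\begin{cor}
For almost every lattice in dimension $d\ge4$, the number $\theta$ defined by
\[
\liminf_{A\to\infty}\frac{\log\inf_{|S|=A}V(S)}{\log A}=1-\frac1d-\theta
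\]
satisfies
\[
\frac1{d(4d+13)}\le\theta\le\frac{4d-2}{d(d-1)(d-2)}.
\]
\end{cor}

\begin{rem}
We have not solved Moser's problem for non-convex sets and the lattice $\Z^2$. Our
lower bounds say nothing in dimensions $2$ and $3$. They also do not control the sign
of the deviation, whereas Moser asked for an excess of lattice points. For a rational
lattice with $d\ge5$, such as $\Z^d$, Theorem \ref{thm:irr}(b) proves that the
variance tends to infinity only for sets of diameter $o(|S|^{1-1/d})$. For such a
lattice, the function $\Theta_\mu$ is essentially periodic in $t$, and
$\varepsilon(r)$ in \eqref{eq:count} cannot tend to $0$. We do not know whether it
admits sets of arbitrarily large volume and bounded variance.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BHMRV} A. Bakan, H. Hedenmalm, A. Montes-Rodr\'\i guez, D. Radchenko,
M. Viazovska, \emph{Fourier uniqueness in $\R^4$}. arXiv preprint, 2020.

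\bibitem{Beck} J. Beck, \emph{On a lattice point problem of L. Moser I, II}.
Combinatorica \textbf{8} (1988), 21--47, 159--176.

\bibitem{BGHM} P. Buterus, F. G\"otze, T. Hille, G. Margulis, \emph{Distribution of
values of quadratic forms at integral points}. Invent. Math. \textbf{227} (2022),
857--961.

\bibitem{CM} W. K. Chan, R. D. Mauldin, \emph{Steinhaus tiling problem and integral
quadratic forms}. Proc. Amer. Math. Soc. \textbf{135} (2007), 337--342.

\bibitem{Got} F. G\"otze, \emph{Lattice point problems and values of quadratic
forms}. Invent. Math. \textbf{157} (2004), 195--226.

\bibitem{Jar} V. Jarn\'\i k, \emph{\"Uber Gitterpunkte in mehrdimensionalen
Ellipsoiden}. Math. Ann. \textbf{100} (1928), 699--721.

\bibitem{Ken} D. G. Kendall, \emph{On the number of lattice points inside a random
oval}. Quart. J. Math. Oxford \textbf{19} (1948), 1--26.

\bibitem{KP} M. N. Kolountzakis, M. Papadimitrakis, \emph{The Steinhaus tiling
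problem and the range of certain quadratic forms}. Illinois J. Math. \textbf{46}
(2002), 947--951.

\bibitem{KPf} M. N. Kolountzakis, G. E. Pfander, \emph{Functions with comparable
integrals on all $k$-planes}. arXiv:2608.24128.

\bibitem{KW} M. N. Kolountzakis, T. Wolff, \emph{On the Steinhaus tiling problem}.
Mathematika \textbf{46} (1999), 253--280.

\bibitem{Kov} O. Kovrizhkin, \emph{$L^p$-norms of periodizations over integer
lattices}. J. Math. Anal. Appl. \textbf{386} (2012).

\bibitem{MY} R. D. Mauldin, A. Q. Yingst, \emph{Comments about the Steinhaus tiling
problem}. Proc. Amer. Math. Soc. \textbf{131} (2003), 2071--2079.

\bibitem{Mos} L. Moser, Problem section, in \emph{Report of the Institute in the
Theory of Numbers}. Boulder, Colorado, 1959.

\bibitem{PS} L. Parnovski, A. V. Sobolev, \emph{On the Bethe--Sommerfeld conjecture
for the polyharmonic operator}. Duke Math. J. \textbf{107} (2001), 209--238.

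\bibitem{Sch} S. Schlie, \emph{On the randomized lattice-point count problem}.
arXiv:2611.16769.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis}. Princeton University Press, 1993.

\bibitem{SW} E. M. Stein, G. Weiss, \emph{Introduction to Fourier analysis on
Euclidean spaces}. Princeton University Press, 1971.

\bibitem{Wat} G. N. Watson, \emph{A treatise on the theory of Bessel functions}.
Second edition, Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
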